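\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\im{\operatorname{Im}}
\newcommand\cS{{\mathcal S}}
\newcommand\cF{{\mathrm F}}
\newcommand\hF{\widehat{\mathrm F}}
\newcommand\cR{{\mathcal R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cL{{\mathcal L}}
\newcommand\cG{{\mathcal G}}
\newcommand\fK{{\mathfrak K}}
\newcommand\fA{{\mathfrak A}}
\newcommand\eps{\varepsilon}
\def\bbbc{{\mathbb C}}
\def\bbbz{{\mathbb Z}}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Existence of rational recursion and Hamiltonian operators for
integrable differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every scalar differential-difference equation with rational right
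hand side which belongs to an infinite hierarchy of commuting flows has a
rational (pseudo--difference) Nijenhuis recursion operator. The order of the
equation is arbitrary and no Lax representation is assumed. We then show that a
hierarchy preserves a rational Hamiltonian operator if and only if its flows
have conservation laws of arbitrarily high order. In that case it preserves
infinitely many compatible Hamiltonian operators, and the flows in a subspace of
finite codimension are bi-Hamiltonian. The proofs rest on the slope
decomposition of difference modules over a field of Laurent series.
\end{abstract}

\section{Introduction}

A differential-difference equation is usually called integrable if it belongs to
an infinite hierarchy of commuting flows. In the well studied examples the
hierarchy comes with a recursion operator and, more often than not, with a
Hamiltonian pair in the sense of Magri \cite{Mag}. These operators are seldom
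local. Carpentier, Mikhailov and Wang \cite{CMWa,CMWb} developed the algebraic
theory of rational operators, that is, of ratios of difference operators, and
found criteria for them to be Nijenhuis or Hamiltonian. Their theory takes the
operator as given. The operators themselves have been found for one equation or
one family at a time, mostly from a Lax representation \cite{Wang,KMW,CMWa}. It
was also observed in \cite{CMWb} that some integrable equations have no
Hamiltonian operator. This leaves two basic questions. Does every hierarchy have
a rational recursion operator? Which hierarchies have Hamiltonian pairs? We
answer both for scalar equations of arbitrary order.

The closest general results are formal. Symmetries of arbitrarily high order
give a recursion operator in the form of an infinite series in the shift $\cS$,
and conservation laws give a formal symplectic operator. See Yamilov \cite{Yam}
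for first order equations, Adler \cite{Adl} for arbitrary order, and \cite{MNW}
for a perturbative version. Habibullin and his collaborators construct recursion
operators from linear difference equations compatible with the linearised flow
\cite{HKP}. They put forward the hypothesis that every integrable equation
admits a consistent pair of such equations \cite{HKS}.

The Volterra chain shows the gap between formal and rational operators. Writing
$u_j=\cS^ju$, the chain and its recursion operator are
\[
u_t=u(u_1-u_{-1}),\qquad
R=u\cS+u+u_1+u\cS^{-1}+u(u_1-u_{-1})(\cS-1)^{-1}\frac1u .
\]
Its formal recursion operators are all the Laurent series in $R^{-1}$ with
constant coefficients. The formal theory produces this whole field. It gives no
reason why some non-constant element of the field should be rational.

The paper is organised as follows. Section \ref{Sec2} contains the definitions
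and several lemmas on formal series and difference modules. In Section
\ref{Sec3} we prove our main result, Theorem \ref{T1}:
\begin{quote}
{\it Every infinite dimensional commutative Lie algebra of scalar evolutionary
differential-difference equations has a non-constant rational Nijenhuis
recursion operator.}
\end{quote}
We study how the eigenfunctions of a formal recursion operator depend on distant
lattice sites. The higher flows force this dependence to have finite rank. From
this we derive a linear difference equation for the eigenfunctions with
coefficients rational in $u$, and then a rational recursion operator. The
hypothesis of \cite{HKS} follows for the equations considered here.

In Section \ref{Sec4} we apply the theorem to Hamiltonian structures and obtain
Theorem \ref{T2}:
\begin{quote}
{\it A hierarchy preserves a non-zero rational Hamiltonian operator $\iff$ it
preserves an infinite family $R^kH$ of compatible ones $\iff$ any finitely many
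of its flows have common conservation laws of arbitrarily high order.}
\end{quote}
For each such operator, the flows in a subspace of finite codimension have local
Hamiltonians.

\section{Rational operators, formal series and difference modules}\label{Sec2}

\subsection{Definitions}

We follow the notation of \cite{CMWb}. Let
$\cF=\bbbc(\ldots,u_{-1},u_0,u_1,\ldots)$, $\cS u_a=u_{a+1}$ and
$\partial_a=\partial/\partial u_a$. For $f,g\in\cF$ put $g_a=\cS^ag$ and
\[
X_g=\sum_a g_a\partial_a,\qquad g_*=\sum_a\partial_a(g)\cS^a,\qquad
[f,g]=X_fg-X_gf .
\]
Let $N^\pm(g)$ be the least $N\ge0$ such that $g$ is independent of $u_{\pm a}$
for all $a>N$. If $c\in\cF$ is non-zero and $\cS^nc/c\in\bbbc$ for some $n\ne0$,
then $c\in\bbbc$, as one sees from the extreme variables of $c$.

The ring $\cR=\cF[\cS,\cS^{-1}]$ of difference operators has a skew field of
fractions $\cQ$, whose elements are the rational operators. It embeds in both
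$\cL=\cF((\cS^{-1}))$ and $\cL^-=\cF((\cS))$. We write $\deg$ for the highest
power of $\cS$ in $\cL$, and $\deg^-$ for the highest power of $\cS^{-1}$ in
$\cL^-$. The adjoint $\dagger$ and the reflection $u_a\mapsto u_{-a}$ exchange
$\cL$ and $\cL^-$. Derivations act on operators coefficientwise. The matrix of
$P=\sum p^{(j)}\cS^j$ has entries $P_{ba}=\cS^b(p^{(a-b)})$, so that
$(g_*)_{ba}=\partial_ag_b$.

We denote the Lie derivative along $g$ by $\nabla_g$. On a vector field $h$ and a
covector $\gamma$ it is $\nabla_gh=[g,h]$ and
$\nabla_g\gamma=X_g\gamma+g_*^\dagger\gamma$. On operators of recursion,
Hamiltonian and symplectic type it is, respectively,
\[
\nabla_gR=X_gR-[g_*,R],\quad \nabla_gH=X_gH-g_*H-Hg_*^\dagger,\quad
\nabla_gJ=X_gJ+g_*^\dagger J+Jg_* ,
\]
and on operators from covectors to covectors it is $X_g+[g_*^\dagger,\cdot\,]$.
It obeys the Leibniz rule and $[\nabla_f,\nabla_g]=\nabla_{[f,g]}$. It commutes
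with $\dagger$ and with the differential
$\mathrm d\gamma=\gamma_*-\gamma_*^\dagger$.

\begin{Def}
A hierarchy is an infinite dimensional commutative Lie subalgebra $G\subset\cF$.
An operator is invariant if it is annihilated by $\nabla_g$ for all $g\in G$. A
rational recursion operator is an invariant $R=AB^{-1}\in\cQ\setminus\bbbc$ of
recursion type. It is Nijenhuis if $\nabla_{Ax}R=R\,\nabla_{Bx}R$ for all
$x\in\cF$.
\end{Def}

A covector $\gamma$ is closed if $\mathrm d\gamma=0$. Locally it is then the
variational derivative of a density, which need not be rational (for instance,
$1/u=\delta_u\ln u$). We take conservation laws in gradient form: a conservation
law of $u_t=g$ is a closed $\gamma\in\cF$ with $\nabla_g\gamma=0$, and its order
is $\deg\gamma_*$.

For $A\in\cR$ put $(D_A)_x=(Ax)_*-Ax_*$. The operator $A$ is preHamiltonian if
\begin{equation}\label{pre}
X_{Ax}A-(D_A)_xA=A\,\omega(x,\bullet),\qquad x\in\cF,
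\end{equation}
for some bidifference operator $\omega$. A skew-symmetric operator $H=AB^{-1}$
is Hamiltonian \cite[Definition 8]{CMWb} if, in addition,
$X_{Ax}B-(D_B)_xA+(D_B)_x^\dagger A+(D_A)_x^\dagger B=B\,\omega(x,\bullet)$.
By \cite[Proposition 4]{CMWb}, both conditions hold for a minimal decomposition
of a skew-symmetric $H$ provided that, for all $x\in\cF$,
\begin{equation}\label{jac}
X_{Ax}H-E_xH-HE_x^\dagger=0,\qquad\mbox{where } E_x=(D_A)_x-H(D_B)_x .
\end{equation}
The relation $g=H\gamma$ means that $g=Ax$ and $\gamma=Bx$ for some $x\in\cF$.

Let $P=AB^{-1}\neq0$ be a minimal decomposition of an invariant operator of
recursion or Hamiltonian type, and let $g\in G$. Invariance says that
$X_gA-g_*A=PB'$, where $B'$ is $X_gB-g_*B$ or $X_gB+g_*^\dagger B$ respectively.
By minimality $B'=-B\hat g$ for some $\hat g\in\cR$
\cite[Proposition 5]{CMWa}. Hence $X_gA-g_*A=-A\hat g$, so
$\deg\hat g\le N^+(g)$, and
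\begin{equation}\label{hat}
\nabla_g(Ax)=A(X_gx-\hat gx),\qquad \nabla_g(Bx)=B(X_gx-\hat gx).
\end{equation}

We call an expression $T(x)$ \emph{tensorial} if it is a finite sum of terms
$Px_iQ$ with $P,Q\in\cQ$. The next lemma is a rational difference version of a
vanishing argument of Kersten, Krasil'shchik and Verbovetsky \cite{KKV}.

\begin{Lem}\label{tensor}
Let $n=N^+(f)\ge1$, and let $\hat f\in\cR$ have degree at most $n$. If a
tensorial $T$ of recursion type satisfies $\nabla_fT(x)=T(X_fx-\hat fx)$ for all
$x\in\cF$, then $T=0$.
\end{Lem}
\begin{proof}
In $\cL$ there is a unique expansion $T(x)=\sum t_{ij}x_i\cS^j$, and both $i$ and
$j$ are bounded above. The hypothesis reads
\[
f_*T(x)=\sum X_f(t_{ij})x_i\cS^j+T(x)f_*+T(\hat fx).
\]
Give $x_i\cS^j$ the weight $i+j$. If $T\neq0$ has top weight $w$, then the left
hand side has top weight $w+2n$, while the right hand side has top weight at most
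$w+n$.
\end{proof}

\subsection{Formal recursion operators}

\begin{Lem}\label{formal}
Let $f\in G$ and $n=N^+(f)\ge1$. Consider series in $\cL$ of a fixed type,
recursion or symplectic.
\begin{enumerate}
\item[(a)] If $\deg\nabla_fP<\deg P+n$, then the leading coefficient of $P$ is
determined by $\deg P$ up to a constant factor.
\item[(b)] Suppose that for every finite $G'\subset G$ and every $r$ there is a
series $P$ of degree $l$ with $\deg\nabla_gP\le-r$ for $g\in G'$. Then there is
an invariant series of degree $l$.
\item[(c)] Let $T$ be conjugation by a monomial of positive degree. Then
$\sigma(T)=1+T+\cdots+T^{N-1}$ is injective on each $\cF\cS^i$, for all $N\geq1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The leading coefficient $p$ satisfies an equation $\cS^np=cp$ in which $c$
depends only on $f$ and $\deg P$.

(b) For $G'\ni f$, consider the space of $P$ with $\deg P\le l$ and
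$\deg\nabla_gP\le-r$ for $g\in G'$. By (a), its image modulo terms of degree at
most $l-j$ is finite dimensional when $r$ is large. These images decrease with
$G'$ and $r$, so they have a least member $V_j$. The maps $V_{j+1}\to V_j$ are
onto and $V_1\ne0$. Take an element of the inverse limit which is non-zero in
$V_1$.

(c) Let the monomial be $b\cS^k$, and let $W=w\cS^i\ne0$ satisfy $\sigma(T)W=0$.
Both $W$ and $TW$ are fixed by $T^N$, so $TW=\zeta W$ with $\zeta\in\bbbc$. Now
$\zeta=(b/\cS^ib)(\cS^kw/w)$ has the form $\cS c/c$. Thus $\zeta=1$ and
$\sigma(T)W=NW\ne0$, a contradiction.
\end{proof}

The following is a version, for a whole hierarchy, of a theorem of Adler
\cite{Adl}. The way of extracting the root is due to him.

\begin{Pro}\label{adler}
Let $N^+$ be unbounded on a hierarchy $G$. The invariant series of recursion type
in $\cL$ form a field $\fK=\bbbc((L^{-1}))$ with $d=\deg L\ge1$. There is $r_0$
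such that for each $g\in G$ some $P_g\in\bbbc[\lambda]$ satisfies
$\deg(g_*-P_g(L))<r_0$.
\end{Pro}
\begin{proof}
Put $s(P)=\sup_{h\in G}(\deg\nabla_hP-N^+(h))$, so that $s(P)\le\deg P$. The sets
$\fA_r=\{P\ne0\mid s(P)\le\deg P-r\}$ are multiplicative groups. Linearising
$[h,g]=0$ gives $\nabla_h(g_*)=X_g(h_*)$, so $s(g_*)\le0$. Hence each $\fA_r$,
$r\ge1$, contains an element $P$ of some degree $N\ge1$.

Fix $f\in G$ with $n=N^+(f)\ge1$. Let $q$ be the leading monomial of $f_*$ and let
$T$ be conjugation by $q$. By Lemma \ref{formal}(a) we may scale $P$ so that $P^n$
has leading monomial $q^N$. We claim that for $1\le j\le r$ there is $Q\in\fA_j$
with leading monomial $q$ and $\deg(Q^N-P^n)\le nN-j$.

For $j=1$ take $Q=f_*$. Given $Q$ for some $j<r$, let $Yq^{N-1}$ be the term of
degree $nN-j$ in $Q^N-P^n$. Let $W_h$ be the term of degree $n+N^+(h)-j$ in
$\nabla_hQ$. Comparing the terms of degree $nN+n-j$ in $\nabla_f(Q^N-P^n)$, we get
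\[
(1-T)Y=\sigma(T)(W_fq^{-1}).
\]
The polynomials $1-T$ and $\sigma(T)$ are coprime, so $Y$ lies in the image of
$\sigma(T)$. We can therefore make $Y=0$ by adding to $Q$ a monomial of degree
$n-j$. The same comparison for any $h\in G$ now gives $\sigma(T)W_h=0$. Thus
$W_h=0$ and $Q\in\fA_{j+1}$, which proves the claim.

The decreasing subgroups $\deg\fA_r\subset\bbbz$ all contain $n$, so they equal a
fixed $d\bbbz$ for $r\ge r_0$. Lemma \ref{formal}(b) gives $L\in\fK$ of degree $d$.
By Lemma \ref{formal}(a), the degree of any element of $\fA_{r_0}$ can be lowered by
subtracting a constant multiple of a power of $L$. Both assertions follow.
\end{proof}

\subsection{Difference modules}

Let $K=\bbbc((\eps))$ and $\hF=\cF((\eps))$, with the $\eps$-adic absolute value
normalised by $|\eps|=2^{-d}$. The maps $\cS$, $\partial_a$ and $X_g$ act on $\hF$
coefficientwise. Put $M=\hF[\cS,\cS^{-1}]$. By a module we mean a left $M$-module,
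and dimensions of modules are taken over $\hF$.

A finite dimensional module is \emph{pure of slope $s$} if it has an ultrametric
norm with $|\cS v|=2^s|v|$. Since $\hF$ is complete and discretely valued, and $\cS$
is an isometric automorphism, \emph{every finite dimensional module is a direct sum
of pure modules of distinct slopes} \cite[Chapter 14]{Ked}. All norms on such a
module are equivalent. Hence homomorphisms respect this decomposition, and slopes
add under tensor products.

For a finite dimensional module $N$, let $\cG^\pm(N)$ be the module of germs at
$a\to\pm\infty$ of sequences $V_a\in N$ tending to zero, with
$(\cS V)_a=\cS V_{a-1}$.

\begin{Lem}\label{germs}
If all slopes of $N$ are $\le s$, then every finite dimensional submodule of
$\cG^-(N)$ has slopes $<s$. If all slopes of $N$ are $\ge s$, then every finite
dimensional submodule of $\cG^+(N)$ has slopes $>s$.
\end{Lem}
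\begin{proof}
Choose sequences representing a basis of the submodule of $\cG^-(N)$. The relations
expressing the action of $\cS$ hold on a half-line $a\le a_1$. Hence those for
$\cS^k$, $k\ge1$, hold there too. The values at finitely many $a\le a_1$ determine an
element of the span, and so define a norm on it. For such $a$ we have
$|(\cS^kV)_a|\le2^{sk}|V_{a-k}|=o(2^{sk})$ as $k\to\infty$. This proves the first
statement, and the second is its reflection.
\end{proof}

We call $c\in\hF$ \emph{right bounded} if $\partial_ac=0$ for $a\gg0$, \emph{left
bounded} if $\partial_ac=0$ for $a\ll0$, and \emph{local} if it is both. A submodule
of $M^k$ has one of these properties if it has generators whose coefficients do.

Let $I\subset M^k$ be a submodule of finite codimension. For $A\in I$ put
\[
Z_a(A)=\partial_aA \bmod I .
\]
Each coefficient of a series in $\hF$ involves finitely many variables, so
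$Z_a(A)\to0$ as $a\to\pm\infty$. By the Leibniz rule, the germs of this sequence
define homomorphisms of modules $Z^\pm:I\to\cG^\pm(M^k/I)$.

A non-zero left ideal $I\subset M$ has a unique generator of the form
$C=1+c^{(1)}\cS+\cdots+c^{(r)}\cS^r$. Since $\partial_aC$ has no constant term,
$Z_a(C)=0$ if and only if $\partial_aC=0$. For $g\in\cF$ define
$\Delta_gA=X_gA+Ag_*$ on $M$. For fixed $A$ and large $|a|$ we have
\begin{equation}\label{comm}
\partial_a\Delta_gA=\Delta_g\partial_aA+\sum_b(g_*)_{ba}\,\partial_bA .
\end{equation}
Suppose that $I$ is $\Delta_g$-stable, so that $\Delta_gC=\tilde gC$ with
$\tilde g\in M$. Writing $Z_a=Z_a(C)$ and $N^\pm=N^\pm(g)$, we get for large $|a|$
\begin{equation}\label{key}
\Delta_gZ_a+\sum_{b=a-N^+}^{a+N^-}(g_*)_{ba}Z_b
=\sum_{j=-N^-}^{N^+}\tilde g^{(j)}\cS^jZ_{a-j}.
\end{equation}
The Gauss norms $|\sum a^{(j)}\cS^j|_s=\max2^{sj}|a^{(j)}|$ on $M$ are
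multiplicative. Taking $s=0$ shows that $|\tilde g^{(j)}|\le1$ for all $j$. If
$N^+\ge1$, the leading coefficients give $|\tilde g^{(N^+)}|=1$.

\begin{Lem}\label{side}
Let $I$ be a non-zero $\Delta_f$-stable left ideal such that $M/I$ is pure of slope
$s$. If $s>0$ and $N^+(f)\ge1$, then $I$ is right bounded. If $s<0$ and
$N^-(f)\ge1$, then $I$ is left bounded.
\end{Lem}
\begin{proof}
By reflection it suffices to treat the first case. Put $n=N^+(f)$. By purity the
projection $M\to M/I$ is bounded for $|\cdot|_s$, so $|\cdot|_s$ induces a norm on
$M/I$. It satisfies $|\cS v|=2^s|v|$ and $|\Delta_fv|\le2^{sn}|v|$.

Let \eqref{key} hold for $g=f$ and $a\ge a_0$. Suppose that not all $Z_b$ with
$b\ge a_0-n$ vanish. Take the largest such $b$ for which $|Z_b|$ is maximal, and put
$a=b+n$. In \eqref{key} the term $j=n$ has norm $2^{sn}|Z_b|$, and all other terms
are strictly smaller. This is impossible.
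\end{proof}

Let $K(u)\subset\hF$ be the field of fractions of $\cF\otimes_\bbbc K$.

\begin{Lem}\label{spec}
\begin{enumerate}
\item[(a)] Let $c\in\hF$ depend only on a finite set $w$ of variables. If $c$ lies in
the field generated by $\cF$ and by series independent of $w$, then $c\in K(u)$.
\item[(b)] Let $U\subset M^k$ be a local submodule containing
$U^\flat=MC_1\oplus\cdots\oplus MC_k$, where $C_i\in\cR\otimes K$ are non-zero. Then
$U$ is generated by elements of $(\cR\otimes K)^k$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) We have $c\Psi=\Phi$, where $\Phi$ and $\Psi\ne0$ are polynomials in $w$ whose
coefficients are series independent of $w$. Give the other variables complex values,
avoiding countably many hypersurfaces, so that these series are defined and $\Psi$
stays non-zero. This does not change $c$.

(b) The module $M^k/U^\flat$ has a basis of monomials, in which $\cS$ acts by a matrix
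over $K(u)$. The reduced echelon basis of $U/U^\flat$ has local entries. Applying
$\cS^j$ to it and reducing to echelon form returns the same basis. So its entries lie
in the field generated by $K(u)$ and their own $j$-th shifts. Take $j$ large, apply
(a) and clear denominators.
\end{proof}

\section{Rational recursion operators}\label{Sec3}

Let $G$ be a hierarchy. If two of its elements have the same $N^+\ge1$, then a
non-trivial linear combination of them has smaller $N^+$, by Lemma \ref{formal}(a).
The same holds for $N^-$, and commuting elements depending only on $u_0$ are
proportional. Hence $N^+$ or $N^-$ is unbounded on $G$. After a reflection we may
assume that $N^+$ is unbounded and that some $f\in G$ satisfies
\[
n=N^+(f)\ge1,\qquad m=N^-(f)\le n .
\]
Indeed, if both $N^\pm$ are unbounded, we choose $f$ first and then reflect.
Otherwise we reflect first and take $f$ of high order. We keep this $f$ from now on.

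Let $L$ be as in Proposition \ref{adler}. We make $\cL$ a module by
\[
\Big(\sum_k\eps^kA_k\Big)\cdot P=\sum_kA_kPL^{-k},\qquad A_k\in\cR .
\]
Any $d$ series of consecutive degrees form a basis of $\cL$ over $\hF$. With the norm
$|P|=2^{\deg P}$, the module $\cL$ is pure of slope $1$. For $g\in G$ the map
$\Delta_gP=X_gP+Pg_*$ commutes with $\eps$, because $\nabla_gL=0$. Therefore the ideal
\[
I_0=\{A\in M\mid A\cdot1=0\}=M\Lambda,\qquad
\Lambda=1+c^{(1)}\cS+\cdots+c^{(d)}\cS^d,
\]
is $\Delta_g$-stable for all $g\in G$, and $M/I_0\cong\cL$. One may think of
$\Lambda\psi=0$ as the equation for the formal eigenfunctions $L\psi=\eps^{-1}\psi$.
By Lemma \ref{side}, $\Lambda$ is right bounded. It need not be left bounded.

\subsection{Dependence on distant variables}

For $c\in\hF$ let $\partial^-c\in\cG^-(\hF)$ be the germ of $(\partial_ac)$.

\begin{Pro}\label{rank}
The germs $\partial^-(\cS^jc^{(i)})$, $j\in\bbbz$, $1\le i\le d$, span a finite
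dimensional module $\Omega$. If $m=0$, then $\Omega=0$.
\end{Pro}
\begin{proof}
Let $Z=Z^-(\Lambda)\in\cG^-(\cL)$. Its components in the basis $\cS,\ldots,\cS^d$ of
$\cL$ are the germs $\partial^-c^{(i)}$.

\emph{Step 1: the rate of decay.} Put $Y_a=\max_{b\le a}|Z_b|$. Let $a\ll0$ and
$Y_a>0$, and let $b\le a$ be the smallest index with $|Z_b|=Y_a$. Consider
\eqref{key} for $f$ at the index $b$. The term $\Delta_fZ_b$ has norm exactly
$2^nY_a$. The terms with $j\ge0$ on the right are strictly smaller, and all the
remaining terms have norm at most $Y_{a+m}$. Hence
\[
2^nY_a\le Y_{a+m}.
\]
If $m=0$, this gives $Z=0$. Assume from now on that $m\ge1$, and put
$\kappa=n/m\ge1$. Then $\|Z\|<\infty$, where
\[
\|V\|=\limsup_{a\to-\infty}2^{-\kappa a}|V_a| .
\]

\emph{Step 2: a germ $V$ which solves \eqref{key} for $f$ and has $\|V\|=0$ is zero.}
Let the equation hold for $a\le a_1$, and suppose that $V\neq0$. Let $b$ be the
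smallest index at which $2^{-\kappa b}|V_b|$ attains its maximum on $b\le a_1+m$, and
put $a=b-m$. The term $(f_*)_{ba}V_b$ has norm $|V_b|$. All other terms on the left
are strictly smaller, by the choice of $b$ and because $n=\kappa m$. The $j$-th term on
the right has norm at most $2^{(1-\kappa)j-n}|V_b|\le2^{-m}|V_b|$. This is a
contradiction.

If $\|Z\|=0$, we are done. So assume that $\|Z\|>0$.

\emph{Step 3: the other flows.} The ring $\cL^-$ acts on germs from the right by
$(VP)_a=\sum_bP_{ba}V_b$. The sum converges, since $b\le a+\deg^-P$ and $V_b\to0$. This
action commutes with that of $M$. On germs with $\|V\|<\infty$ we have
\[
\|VP\|=2^{\kappa\deg^-P}\|V\|,\qquad \|\cS V\|=2^{1-\kappa}\|V\|,\qquad
\|\Delta_gV\|\le2^{N^+(g)}\|V\|,
\]
with equality in the last formula if $N^+(g)\ge1$. Equation \eqref{key} says that
$V=Z$ satisfies
\begin{equation}\label{germeq}
\Delta_gV+Vg_*=\tilde gV,\qquad g\in G .
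\end{equation}
Since $\kappa\ge1$, we have $\|\tilde gV\|\le2^{(\kappa-1)N^-(g)}\|V\|$. If
$N^+(g)\ne\kappa N^-(g)$, one term on the left of \eqref{germeq} would strictly
dominate the other two. Hence $N^+(g)=\kappa N^-(g)$ for all $g\in G$.

In particular $N^-$ is unbounded. The reflection of Proposition \ref{adler} gives an
invariant $L_-\in\cL^-$ with $d^-=\deg^-L_-\ge1$, and polynomials $P_g^-$ such that
$\deg^-(g_*-P^-_g(L_-))$ is bounded above. Let $\mu$ denote the operator
$V\mapsto VL_-$. The identity
\[
\Delta_g(VP)+VPg_*=(\Delta_gV+Vg_*)P+V\,\nabla_gP
\]
shows that $q(\mu)Z$ satisfies \eqref{germeq} for every $q\in K[\mu]$. Moreover, on
$\cL$ the map $\Delta_g$ differs from the scalar $P_g(\eps^{-1})$ by a map whose norm
is bounded independently of $g$.

Define a seminorm on $K[\mu]$ by $\|q\|=\|q(\mu)Z\|$, and put
$p_g=P_g^-(\mu)+P_g(\eps^{-1})$. The estimates above give
\begin{equation}\label{est}
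\|\mu q\|=\varrho\|q\|,\qquad \|p_gq\|\le\eta_g2^{N^+(g)}\|q\|,
\end{equation}
where $\varrho=2^{\kappa d^-}$ and $\eta_g=\mathrm{const}\cdot2^{-N^-(g)}$. Note that
$\eta_g\to0$ as the order of $g$ grows.

\emph{Step 4: some non-zero $q\in K[\mu]$ has $\|q\|=0$.} Choose
$K'=\bbbc((\eps^{1/e}))$ containing an element $\mu_0$ with $|\mu_0|=\varrho$, and let
$O$ be its valuation ring. Extend the seminorm to $K'[\mu]$ by
\[
\Big\|\sum_{0\le i<e}\eps^{i/e}q_i\Big\|=\max_i|\eps|^{i/e}\|q_i\| .
\]
Then \eqref{est} still holds, and it suffices to find a non-zero null polynomial over
$K'$. Put $z=\mu/\mu_0$. Multiplication by an element of $O[z]$ does not increase the
seminorm.

For $g$ of high order, a scalar multiple $\hat p_g$ of $p_g$ is a monic polynomial in
$O[z]$, and $\|\hat p_gq\|\le\eta_g\|q\|$. Its reduction has the form $z^k-c$ with
$c\ne0$, so it has simple roots. Fix such an $h\in G$ with $\eta_h<1$. By Hensel's
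lemma $\hat p_g=q_gr_g$ with monic factors in $O[z]$, where the reduction of $q_g$
divides that of $\hat p_h$ and the reduction of $r_g$ is coprime to it. Then
$\alpha r_g+\beta\hat p_h=1$ for some $\alpha,\beta\in O[z]$, and so
\[
\|q_g\|=\|\alpha\hat p_g+\beta\hat p_hq_g\|\le\max(\eta_g\|1\|,\ \eta_h\|q_g\|).
\]
Thus the $q_g$ are monic polynomials of bounded degree with
$\|q_g\|\le\eta_g\|1\|\to0$. All norms on a finite dimensional space over $K'$ are
equivalent, so the seminorm is not a norm.

\emph{Step 5: conclusion.} Since $\varrho>1$, a monic factor of $q$ whose roots have
absolute value at most $1$ multiplies the seminorm by a power of $\varrho$. We discard
such factors and normalise $q=1+\sum_{i\ge1}q_i\mu^i$, so that $|q_i|<1$. By Step 2,
$q(\mu)Z=0$. Hence $\Omega$ lies in the kernel of $q(\mu)$ on $\cG^-(\hF)$.

Suppose that a sequence $v$ tending to zero satisfies $(q(\mu)v)_a=0$ for $a\le a_1$,
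and vanishes for $a_1<a\le a_1+d^-\deg q$. At an index $a\le a_1$ where $|v_a|$ is
maximal, the equation gives $v_a=0$. So the kernel has dimension at most $d^-\deg q$.
\end{proof}

\begin{Pro}\label{loc}
The ideal $I_0$ contains a non-zero local $\Delta_f$-stable left ideal.
\end{Pro}
\begin{proof}
If $\Omega=0$, take $I_0$. Otherwise $m\ge1$. The right bounded $c\in\hF$ with
$\partial^-c\in\Omega$ form a subfield $\mathbb F$. It is stable under $\cS^{\pm1}$ and
contains the coefficients of $\Lambda$. Choose $\rho_1,\ldots,\rho_r\in\mathbb F$ such
that the $\partial^-\rho_i$ form a basis of $\Omega$. For $c\in\mathbb F$ write
$\partial^-c=\sum_i\delta_i(c)\,\partial^-\rho_i$.

We claim that $\delta_i(c)\in\mathbb F$. It is right bounded by Cramer's rule. For
$a,b\ll0$, the equality $\partial_a\partial_bc=\partial_b\partial_ac$ gives
\[
\sum_i\partial_b\delta_i(c)\,\partial_a\rho_i=\sum_i\partial_a\delta_i(c)\,\partial_b\rho_i .
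\]
Take $r$ values of $a$ for which the matrix $(\partial_a\rho_i)$ is invertible. We see
that $\partial^-\delta_i(c)\in\Omega$, as claimed.

Put $I_{-1}=M$, and let $I_{j+1}$ be the kernel of $Z^-$ on $I_j$:
\[
I_{j+1}=\{A\in I_j\mid\partial_aA\in I_j\mbox{ for all }a\ll0\},\qquad j\ge0 .
\]
These ideals are $\Delta_f$-stable by \eqref{comm}. Suppose that $I_j\ne0$ is spanned by
operators with coefficients in $\mathbb F$. For such an operator,
$Z^-(A)=\sum_i\partial^-\rho_i\otimes(\delta_iA\bmod I_j)$. It follows that $I_{j+1}$ is
again spanned by operators over $\mathbb F$. Since $\partial_aA\in I_{j-1}$ for $a\ll0$,
we also get an embedding of modules
\[
I_j/I_{j+1}\hookrightarrow\Omega\otimes(I_{j-1}/I_j).
\]
In particular $I_{j+1}\ne0$, and by induction all this holds for every $j$. By Lemma
\ref{germs} the slopes of $\Omega$ are at most $-t$ for some $t>0$. Hence the slopes of
$I_{j-1}/I_j$ are at most $1-jt$. Fix $j$ with $1-jt<0$.

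Let $M/I_j=\bigoplus N_s$ be the slope decomposition. The off-diagonal blocks of
$\Delta_f$ are $\hF$-linear and commute with $\cS$, so they vanish. Thus the kernel of
$M\to N_s$ is $\Delta_f$-stable, and for $s<0$ it is left bounded by Lemma \ref{side}.

Now let $A\in I_j$ and $a\ll0$. By what we have just shown, the class of $\partial_aA$ in
$M/I_j$ has no components of negative slope. But this class lies in $I_{j-1}/I_j$, so it
is zero. Therefore the normalised generator of $I_j$ is left bounded. It is right
bounded because its coefficients lie in $\mathbb F$.
\end{proof}

\subsection{The existence theorem}

\begin{The}\label{T1}
Every hierarchy has a rational recursion operator. Each of its rational recursion
operators is Nijenhuis.
\end{The}
\begin{proof}
Let $C=1+\cdots$ be the normalised generator of the ideal in Proposition \ref{loc}. Let
its coefficients depend only on $w=\{u_{-l},\ldots,u_l\}$. We first show that they lie
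in $K(u)$.

Let $\mathbb E$ be the field generated by $\cF$, the coefficients of all $\cS^jC$ with
$j<-2l$, and their partial derivatives of all orders. These series are local and
independent of $w$, so $X_f\mathbb E\subset\mathbb E$. Suppose that $\cS^jC$ has
coefficients in $\mathbb E$ for all $j<k$. Then so does
\[
\Delta_f(\cS^{k-n}C)=\cS^{k-n}\tilde fC=\sum_{j\le k}b^{(j)}\cS^jC,\qquad b^{(k)}\ne0 .
\]
The lowest term of $\cS^jC$ is $\cS^j$. Going upwards from the lowest power of $\cS$, we
find that all $b^{(j)}$ lie in $\mathbb E$. Hence so do the coefficients of $\cS^kC$. By
induction $C$ has coefficients in $\mathbb E$, and by Lemma \ref{spec}(a) they lie in
$K(u)$.

Clearing denominators, we get a non-zero element $\sum C_\alpha\phi_\alpha(\eps)$ of
$I_0\cap(\cR\otimes K)$, with $\phi_\alpha\in K$ linearly independent over $\bbbc$. This
means that in $\cL$ we have a finite relation
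\begin{equation}\label{rel}
\sum_\alpha C_\alpha\,\phi_\alpha(L^{-1})=0 .
\end{equation}
Put $\fK_0=\fK\cap\cQ$. We claim:
\begin{equation}\label{disj}
\mbox{elements of $\fK$ left linearly dependent over $\cQ$ are linearly dependent over $\fK_0$.}
\end{equation}
Indeed, take a shortest relation and make one of its coefficients equal to $1$. Applying
$\nabla_g$ gives a shorter relation, so all the coefficients are invariant. From
\eqref{rel} and \eqref{disj} we conclude that $\fK_0\ne\bbbc$.

Finally, let $R=AB^{-1}\in\fK_0$ be a minimal decomposition, and put
$T(x)=\nabla_{Ax}R-R\,\nabla_{Bx}R$. The terms containing $x_*$ cancel, so $T$ is
tensorial. By \eqref{hat} it satisfies the hypothesis of Lemma \ref{tensor}. Hence
$T=0$.
\end{proof}

\begin{Cor}
For every hierarchy there are $A,B\in\cR$, linearly independent over $\bbbc$, with the
following property. For all $\lambda\in\bbbc$ and $g\in G$, the equation
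$(A-\lambda B)\psi=0$ is compatible with $\psi_t=g_*\psi$ on solutions of $u_t=g$.
\end{Cor}
\begin{proof}
Take a minimal left decomposition $R=B^{-1}A$. As in \eqref{hat}, there is
$\check g\in\cR$ with $\Delta_gA=\check gA$ and $\Delta_gB=\check gB$.
\end{proof}

\begin{Ex}\label{burgers}
For the equation $u_t=u(u_1-u)$ considered in \cite{CMWb} we have $m=0$, and we may take
$L=u(\cS-1)u\cS(\cS-1)^{-1}u^{-1}$. In agreement with Proposition \ref{rank}, the
operator
\[
\Lambda=1-\eps u\,\frac{1-\eps u}{1-\eps u_1}\,\cS
\]
is already local. Relation \eqref{rel} is equivalent to $L^2-(u\cS+u_1)L+u^2\cS=0$.
\end{Ex}

\section{An application to Hamiltonian structures}\label{Sec4}

We keep the notation of Section \ref{Sec3}. Every non-constant $R\in\fK_0$ either has
positive degree, or $(R-c)^{-1}$ does for some $c\in\bbbc$. Fix $R\in\fK_0$ of positive
degree $kd$. It has a $k$-th root in $\fK$, so we may choose $L$ with $L^k=R$.

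\begin{Pro}\label{auto}
Every non-zero invariant skew-symmetric rational operator $H$ of Hamiltonian type is
Hamiltonian. For a minimal decomposition $H=AB^{-1}$ we have
\begin{equation}\label{cartan}
\nabla_{Ax}H=-H\,\mathrm d(Bx)\,H,\qquad x\in\cF .
\end{equation}
\end{Pro}
\begin{proof}
Since $(Ax)_*=E_x+H(Bx)_*$, the left hand side of \eqref{jac} equals
$\nabla_{Ax}H+H\,\mathrm d(Bx)\,H$. Write it as $T(x)H$. The first expression shows that
$T$ is tensorial. The second, together with \eqref{hat}, shows that
$\nabla_fT(x)=T(X_fx-\hat fx)$. By Lemma \ref{tensor}, $T=0$.
\end{proof}

We shall use the following observation. Let $P\in\cL$ be non-zero, and let
$\psi\in K$ satisfy $|\psi|>1$. Suppose that $P\psi(L^{-1})P^{-1}=B^{-1}A$ is rational.
Then
\begin{equation}\label{ann}
C_P=A-\psi(\eps)B\in\cR\otimes K\quad\mbox{satisfies}\quad C_P\cdot P=0 .
\end{equation}
All slopes of $M/MC_P$ are at most $1$. Indeed, in a pure quotient of slope $s>1$, the
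leading monomial of $A$ would strictly dominate all other terms of $C_P$.

\begin{Pro}\label{ratJ}
If there is a non-zero invariant $J\in\cL$ of symplectic type, then there is a rational
one.
\end{Pro}
\begin{proof}
The series $J^{-1}R^\dagger J$ is a non-constant element of $\fK$. Replacing $R^\dagger$
by $(R^\dagger-c)^{-1}$ if necessary, we see that \eqref{ann} applies to $P=J$, as well
as to $P=1$. Thus the module
\[
U_0=\{(A,B)\in M^2\mid A\cdot1+B\cdot J=0\}
\]
contains $U^\flat=MC_1\oplus MC_J$. The slopes of $M^2/U^\flat$ are at most $1$, and
$M^2/U_0\cong\cL$.

The homomorphism $Z^+:U_0\to\cG^+(\cL)$ factors through $U_0/U^\flat$, so it vanishes by
Lemma \ref{germs}. Hence the reduced echelon basis of $U_0/U^\flat$ is right bounded.

Let $U_{j+1}$ be the kernel of $Z^-$ on $U_j$. It contains $U^\flat$. It is right bounded
by induction, because it is cut out by linear equations with right bounded coefficients.
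The chain $U_j$ stabilises at a module $U$ on which $Z^-=0$, so $U$ is local. By Lemma
\ref{germs} each $U_j/U_{j+1}$ has slopes less than $1$. Hence the component of slope $1$
in $M^2/U$ has dimension $d$.

By Lemma \ref{spec}(b), $U$ is generated by pairs $(A,B)\in(\cR\otimes K)^2$. Suppose that
$A\cdot1=0$ for each of them. Then $(A,0)$ and $(0,B)$ are local elements of $U_0$, so they
lie in every $U_j$. It follows that $M^2/U$ is a direct sum of two modules, each of which
maps onto $\cL$. Its component of slope $1$ then has dimension at least $2d$, a
contradiction.

We have shown that the left $\cQ$-spans of $\fK$ and $J\fK$ in $\cL$ intersect
non-trivially. Choose bases of these spans inside $\fK$ and $J\fK$, and take a shortest
$\cQ$-linear relation among the elements of the two bases. It involves both bases. Make the
coefficient of one element of $J\fK$ equal to $1$. Applying $\nabla_g$ gives a shorter
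relation, so all coefficients are invariant. Those at the elements of $\fK$ are rational
operators of symplectic type.
\end{proof}

\begin{Pro}\label{skew}
If there is a non-zero invariant rational operator of symplectic type, then there is a
non-zero skew-symmetric one.
\end{Pro}
\begin{proof}
Suppose not. Then every invariant rational operator of symplectic type is self-adjoint.
Fix such a $J\ne0$.

For $P\in\fK_0$ the operator $JP$ is self-adjoint. So the ring homomorphism
$\iota:\fK\to\cL^-$, $\iota(P)=(JPJ^{-1})^\dagger$, is the identity on $\fK_0$. Make
$\cL^-$ a module by letting $\eps$ act as right multiplication by $\iota(L)^{-1}$. It is
pure of slope $-1$. By \eqref{disj},
\begin{equation}\label{transfer}
\mbox{an element of $\cR\otimes K$ which annihilates $1\in\cL$ annihilates $1\in\cL^-$.}
\end{equation}
We shall contradict this using the Levi-Civita connection of $J$.

Let $J^{-1}=AB^{-1}$ be a minimal decomposition, and put $E'_x=(D_B)_x-J(D_A)_x$. Since
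$J^\dagger=J$, we have
\[
\Xi(x):=\tfrac12J^{-1}\big(\nabla_{Ax}J+\mathrm d(Bx)\big)=(Ax)_*+\Gamma(x),
\]
where $\Gamma(x)=\frac12J^{-1}(X_{Ax}J+E'_x-E_x'^\dagger)$ is tensorial. Lemma
\ref{tensor} and \eqref{hat} give
\[
\nabla_{Ax}R+[\Xi(x),R]=X_{Ax}R+[\Gamma(x),R]=0 .
\]
The derivation $X_{Ax}+[\Gamma(x),\cdot\,]$ annihilates $R=L^k$. By Lemma \ref{formal}(c),
applied to leading terms, it annihilates $L$. Therefore the map
$P\mapsto X_{Ax}P-P\Gamma(x)$ on $\cL$ commutes with $\eps$.

Choose a common left denominator $Y\in\cR\setminus\{0\}$, so that $Y\Gamma(x)$ is a finite
sum $\sum x_iQ_i$ with $Q_i\in\cQ$. Let $\Lambda_Y$ be the normalised generator of the
annihilator of $Y\in\cL$. Applying the map above to $\Lambda_Y\cdot Y=0$, we get
\[
(X_{Ax}\Lambda_Y)\cdot Y=\Lambda_Y\cdot\big(Y\Gamma(x)-X_{Ax}Y\big).
\]
The right hand side contains only finitely many of the $x_i$. Hence
$\sum_aA_{ai}\partial_a\Lambda_Y$ annihilates $Y$ for large $|i|$. It is then zero, since
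it has no constant term.

Consider the coefficient in $\Lambda_Y$ of a fixed power of $\eps$ and $\cS$, and let $u_a$
be an extreme variable on which it depends. There is a column $i$ of $A$, at bounded distance
from $a$, for which only this $a$ contributes to the last sum. So $|a|$ is bounded
independently of the coefficient. In other words, $\Lambda_Y$ is local.

The ideal $M\Lambda_Y$ contains the operator $C_Y$ of \eqref{ann}. By Lemma \ref{spec}(b) it
is generated by elements of $\cR\otimes K$. By \eqref{transfer} it annihilates $Y\in\cL^-$.
This gives a non-zero homomorphism from $M/M\Lambda_Y$, which has slope $1$, to $\cL^-$,
which has slope $-1$. This is impossible.
\end{proof}

The last proposition allows us to pass from invariant Hamiltonian operators to Hamiltonians.

\begin{Pro}\label{normal}
Let $A\neq0$ be preHamiltonian, and let
$\mathfrak n=\{g\in\cF\mid X_gA-g_*A\in A\cR\}$. Then $\mathfrak n\cap\im A$ has finite
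codimension in $\mathfrak n$.
\end{Pro}
\begin{proof}
Let $r$ be the total order of $A$. Operators act on sequences $y\in\cF^\bbbz$ through their
matrices, and they commute with $(\tau y)_a=\cS y_{a-1}$. We identify $\cF$ with the fixed
points of $\tau$. Let $\mathcal T$ be the space of sequences with finite support. Then
$E=\mathcal T/A\mathcal T$ has dimension $r$ over $\cF$.

For $g\in\mathfrak n$ choose $y\in\cF^\bbbz$ with $Ay=g$, and consider the band matrix
\[
\Theta_{ba}=\partial_ag_b-\sum_i\partial_a(A_{bi})\,y_i .
\]
Its $a$-th column is $A(\partial_ay)$. Identity \eqref{pre} is linear in the $x_i$, so it
holds entrywise for arbitrary sequences. It gives
$\Theta A=g_*A-X_gA+A\,\omega(y,\bullet)$. Thus $\Theta$ preserves $A\mathcal T$ and induces
$\theta(g,y)\in\operatorname{End}_\cF E$.

The class of $\theta(g,y)$ modulo the $\cF$-subspace $\{\theta(0,y)\mid Ay=0\}$ depends only
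on $g$. It is $\bbbc$-linear in $g$ and fixed by conjugation by $\tau$. The fixed vectors of
a finite dimensional difference module over $\cF$ form a finite dimensional space over
$\bbbc$. So for $g$ in a subspace of finite codimension we can choose $y$ with
$\theta(g,y)=0$.

For such $g$ and $y$ we have $\Theta=AQ$ with a band matrix $Q$. For $a\gg0$, the sequence
$\partial_ay$ and the $a$-th column of $Q$ have the same image under $A$. Both vanish at the
indices $0,\ldots,r-1$, so they coincide. Hence there is $l$ such that $y_b$ depends only on
the $u_a$ with $a\le l$ or $|a-b|\le l$.

Let $\mathcal Y$ be the space of germs at $+\infty$ of sequences $y$ in which $y_b$ depends
only on variables at bounded distance from $b$. Giving generic complex values to the $u_a$
with $a\le l$, we obtain a solution of $Ay=g$ in $\mathcal Y$.

The kernel $\mathcal Y_0$ of $A$ on $\mathcal Y$ has dimension at most $r$ over $\bbbc$.
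Indeed, the normalised coefficients of a minimal $\cF$-linear relation among its elements can
be computed from any $r$ consecutive distant terms, so they are constants. The class of
$\tau y-y$ in $\mathcal Y_0/(\tau-1)\mathcal Y_0$ depends only on $g$, and linearly. If it
vanishes, then $Ay=g$ has a solution fixed by $\tau$, that is, $g\in\im A$.
\end{proof}

\begin{The}\label{T2}
For a hierarchy $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] Any finitely many flows of $G$ have common conservation laws of arbitrarily high
order.
\item[(ii)] There is a non-zero invariant rational Hamiltonian operator.
\item[(iii)] There are an invariant $H\ne0$ and a rational recursion operator $R$ such that
the $R^kH$, $k\in\bbbz$, are pairwise compatible rational Hamiltonian operators.
\end{enumerate}
For every $H$ as in (ii), all $g$ in a subspace of finite codimension in $G$ have the form
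$g=H\gamma$ with $\gamma$ closed. In particular, in (iii) all flows in a subspace of finite
codimension are bi-Hamiltonian with respect to $H$ and $RH$.
\end{The}
\begin{proof}
(i)$\Rightarrow$(iii). If $\nabla_g\gamma=0$, then linearisation gives
$\nabla_g(\gamma_*)=-(D_{g_*^\dagger})_\gamma$, which has degree at most $N^+(g)+N^-(g)$. As
in \cite{Adl}, multiply $\gamma_*$ on the right by a negative power of $L$ to bring its degree
into $[0,d)$. By (i), some degree in this range satisfies the hypothesis of Lemma
\ref{formal}(b). So there is a non-zero invariant series of symplectic type.

By Propositions \ref{ratJ} and \ref{skew} there is a non-zero invariant skew-symmetric
$J\in\cQ$. The map $P\mapsto\bar P=J^{-1}P^\dagger J$ is an involution of the field $\fK_0$.
For non-constant $P$, one of $P+\bar P$ and $P\bar P$ is non-constant. Call it $R$, and put
$H=J^{-1}$. All linear combinations of the $R^kH$ are invariant and skew-symmetric. By
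Proposition \ref{auto} they are Hamiltonian.

The implication (iii)$\Rightarrow$(ii) is clear.

Now let $H=AB^{-1}$ be a minimal decomposition of an operator as in (ii). The operator $A$ is
preHamiltonian, and $G\subset\mathfrak n$ by \eqref{hat}. By Proposition \ref{normal}, every
$g$ in a subspace of finite codimension in $G$ has the form $g=Ax$. Then $\gamma=Bx$ is closed
by \eqref{cartan}. This proves the last assertions of the theorem.

(ii)$\Rightarrow$(i). Let $Ax\in G$ and $h\in G$. By \eqref{hat}, $X_hx-\hat hx$ lies in the
kernel of $A$ on $\cF$, which is finite dimensional. So for finitely many $h$, the conditions
$X_hx=\hat hx$ define a subspace of finite codimension in $\{x\mid Ax\in G\}$. For $x$ in this
subspace, $Bx$ is a conservation law of all these $h$. Since $N^+(Ax)$ is unbounded there, so
are $N^+(x)$ and $N^+(Bx)$.
\end{proof}

By \cite[Theorem 5]{CMWb}, the ratio of two compatible rational Hamiltonian operators is the
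ratio of a preHamiltonian pair. This applies to the operator $R$ in (iii). Theorem \ref{T2}
also accounts for the non-Hamiltonian equation of Example \ref{burgers}. A lack of conservation
laws is the only obstruction to a Hamiltonian pair, and a hierarchy with one rational
Hamiltonian operator has infinitely many.

\section{Concluding remarks}

For scalar autonomous equations with rational right hand side, we have shown that the rational
operators studied in \cite{CMWa,CMWb} exist as a consequence of integrability. The commuting
flows give the recursion operator, and the conservation laws give the Hamiltonian pairs.

The finite codimension in Theorem \ref{T2} cannot be removed for a given $H$. The flows
$u_t=u_k-u_{-k}$, $k\geq1$, all preserve $H=\cS^2-\cS^{-2}$, but $u_1-u_{-1}$ is not in its
image.

Several questions remain open. We have not proved that $R$ can be chosen so that all its powers
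can be applied to a given flow within $\cF$. Our argument does not bound the orders of $A$ and
$B$ in $R=AB^{-1}$ in terms of the order of the equation. Proposition \ref{rank} uses actual
symmetries of unbounded order, and we do not know whether formal recursion operators alone
would suffice. Finally, the proofs rely on the invertibility of leading coefficients, so an
extension to systems would require a non-degeneracy assumption or a new idea.

\end{document}
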